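# The exact complexity of the algebra of iterative constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batz, Kaminski, Kehrer, Klein, Schmid and Urbat proved that the head–shift fragment of their algebra of iterative constructions has no finite axiomatization by finitary quasi-equations. We prove that the valid finitary quasi-equations of the full algebra form a $\Pi^1_1$-complete set. Hence no computably enumerable, or even hyperarithmetical, sound system of finitary axioms is complete. We also classify every fragment containing meet, join and shift: each is complete for $\Sigma^0_1$, $\Pi^0_2$, $\Sigma^0_3$ or $\Pi^1_1$. In contrast, the valid identities of the full algebra are decidable.

## 1. Introduction

Let $L$ be a countably complete lattice, and interpret each function symbol $F$ as a monotone map $L\to L$. The associated *sequence algebra* [1] is $L^{\mathbb N}$, with the pointwise operations $\bot,\top,\wedge,\vee,F$ and the operations

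$$(\bigcirc a)_n=a_{n+1},\quad (\ominus a)_n=a_0,\quad (F^*a)_n=F^n(a_n),$$

$$(\Diamond a)_n=\bigvee_{k\ge n}a_k,\quad (\Box a)_n=\bigwedge_{k\ge n}a_k .$$

A *quasi-equation* is an implication $E\Rightarrow s=t$, where $E$ is a set of identities. The set $E$ is finite unless we say "infinitary". A quasi-equation is *valid* if it holds in every sequence algebra.

### Previous results

The two main results of [1] on axiomatizability are the following.

* **Incompleteness** [1, §6.1]. In the language $\{\ominus,\bigcirc\}$, no finite set of quasi-equations is sound and complete.
* **Infinitary completeness** [1, §6.2]. A system $\mathsf{AIC}_\omega$ with three infinitary axioms is sound and complete for the full language, using well-founded derivations.

I know of no later improvement. These results leave open whether a computable list of finitary axioms could be complete. They also do not settle finite axiomatizability for the $\ominus$-free language, in which all the fixed point theorems of [1] are formalized.

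The closest related result is due to Bourgaux, Gnatenko and Thomazo [2], who prove undecidability for a temporal description logic. In our terms, their logic has meets, shifts over integer time, and arbitrarily many union-preserving maps. Its consequence relation is computably enumerable (c.e.), so it gives no obstruction to effective axiomatization.

### New results

Fix a countable supply of function symbols. A *signature* is a decidable set $\mathcal S$ of the operation symbols above. Let $Q(\mathcal S)$ be the set of valid quasi-equations over $\mathcal S$. Call $\Diamond$ and $\Box$ *limits*, and call $\ominus$ and the symbols $F^*$ *anchors*.

**Theorem 1.** Let $\mathcal S\supseteq\{\wedge,\vee,\bigcirc\}$. Then $Q(\mathcal S)$ is many-one complete for the following class.

| | $\mathcal S$ has no anchor | $\mathcal S$ has an anchor |
|---|---|---|
| **$\mathcal S$ has no limit** | $\Sigma^0_1$ | $\Pi^0_2$ |
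| **$\mathcal S$ has a limit** | $\Sigma^0_3$ | $\Pi^1_1$ |

In particular, the full theory is $\Pi^1_1$-complete. So are its fragments $\{\wedge,\vee,\bigcirc,\Diamond,\ominus\}$ and $\{\wedge,\vee,\bigcirc,\Diamond,F^*\}$.

Assuming distributivity, or the continuity axioms of [1], does not remove the $\Pi^1_1$-hardness of the full theory.

**Theorem 2.** There is a sequence algebra $\mathfrak A$ over a power-set lattice, whose maps preserve all unions and all nonempty intersections, with the following property. For every class of sequence algebras containing $\mathfrak A$, the $\ominus$-free quasi-equations true throughout the class form a $\Pi^1_1$-hard set.

Theorem 1 sharpens both results of [1]. Let $\omega_1^{CK}$ be the least noncomputable ordinal.

**Corollary 3.**

1. If $\mathcal S\supseteq\{\wedge,\vee,\bigcirc\}$ has a limit and an anchor, then no $\Sigma^1_1$ set of valid quasi-equations derives all of $Q(\mathcal S)$.
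2. Let $\mathcal S\supseteq\{\wedge,\vee,\bigcirc\}$ be finite. If it has neither a limit nor an anchor, then $Q(\mathcal S)$ is finitely axiomatizable. Otherwise $Q(\mathcal S)$ has no c.e. axiomatization.
3. Every valid quasi-equation has an $\mathsf{AIC}_\omega$-derivation of height below $\omega_1^{CK}$. No smaller ordinal has this property.
4. Some finitely presented algebra in the variety of lattices with one endomorphism has an undecidable word problem.

The premises are essential to this hardness.

**Theorem 4.** Validity of identities $s=t$ in the full language is decidable.

### Sources of the methods

Lemma 5 is an explicit form of Goldstern's interpolation of monotone maps by lattice polynomials [3]. Lemma 6 is close to the correspondence with conjunctive grammars in [2]. Lemma 8 uses a theorem of Jeż [4] and is a variant of the representation of c.e. sets by Jeż and Okhotin [5]. The use of well-foundedness for $\Pi^1_1$-hardness follows Kozen's work on Kleene algebra [6]. Lemma 9 and Section 8 adapt methods of Skolem [10] and Whitman [12].

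## 2. Conventions and standard facts

A *model* is a sequence algebra with an interpretation of the variables. We write $t_n$ for entry $n$ of the value of a term $t$, and $s\le t$ for $s\vee t=t$. A variable $z$ is *flat* if $\bigcirc z=z$; we then identify it with its constant value.

Reversing the order exchanges $\wedge$ with $\vee$, $\bot$ with $\top$, and $\Diamond$ with $\Box$. For lower bounds we may therefore assume that the available limit is $\Diamond$.

We use three standard facts.

**Completion** [7]. Every poset order-embeds in a complete lattice by a map preserving all existing joins and meets. A monotone self-map $f$ of the poset extends by $u\mapsto\bigvee\{f(v):v\le u\}$. Thus every invalid quasi-equation fails over a complete lattice.

**Register machines** [8]. These are deterministic machines with registers $0,\dots,r-1$ and a finite set of labelled instructions. A non-halting instruction either increments a register, or tests it for zero and decrements it if it is nonzero. Every partial computable function is computed by such a machine, found effectively from an index. Input and output are in register $0$, and the other registers are zero at the start and at the end.

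**Complete sets** [9]. Let $W_e$ be the $e$-th c.e. set. The predicates "$n\in W_e$", "$W_e=\mathbb N$" and "$W_e$ is cofinite" are complete for $\Sigma^0_1$, $\Pi^0_2$ and $\Sigma^0_3$ respectively. There are uniformly computable trees $T_e\subseteq\mathbb N^{<\omega}$ for which "$T_e$ has no infinite branch" is $\Pi^1_1$-complete.

When an anchor is available, we write $s\le_0t$ for $\ominus s\le\ominus t$ if the anchor is $\ominus$, and for $H^*s\le t$ if it is $H^*$. In every model, $s\le_0t$ implies $s_0\le t_0$. The converse holds provided that, in the second case, $H$ is the constant map $\bot$. All auxiliary function symbols below are distinct from $H$.

## 3. Eliminating function symbols

**Lemma 5.** Let $q$ be a quasi-equation without $\top$ in which $F_1,\dots,F_r$ occur only unstarred. Take fresh variables $a_1,\dots,a_r,b,c,d$. Form $q'$ by adding premises saying that these variables are flat, and recursively replacing each $F_i t$ by

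$$(((t\vee a_i)\wedge b)\vee c)\wedge d. \tag{1}$$

Then $q$ is valid if and only if $q'$ is valid.

*Proof.* With flat coefficients, (1) applies one monotone map at every position. Hence validity of $q$ implies validity of $q'$.

Conversely, suppose $q$ fails over a complete lattice $L$. Let $L'$ consist of the triples $(u,v,J)\in L\times L\times\mathcal P(\{0,\dots,r\})$ such that

$$i\in J\setminus\{0\}\ \Rightarrow\ F_i(u)\le v,\qquad 0\in J\ \Rightarrow\ v\le u.$$

By monotonicity, $L'$ is closed under all componentwise meets, so it is a complete lattice. Put

$$a_i=(\bot,F_i\bot,\{i\}),\quad b=(\bot,\top,\varnothing),\quad c=(\bot,\bot,\{0\}),\quad d=(\top,\bot,\varnothing).$$

The map $\iota(u)=(u,\bot,\varnothing)$ is an isomorphism from $L$ onto the principal ideal below $d$. It therefore preserves all joins and all nonempty meets. Starting from $\iota(u)$, the four operations in (1) give successively

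$$(u,F_iu,\{i\}),\quad(\bot,F_iu,\varnothing),\quad(F_iu,F_iu,\{0\}),\quad\iota(F_iu).$$

Interpret every other function symbol $G$ on $L'$ by $(u,v,J)\mapsto\iota(Gu)$, and apply $\iota$ entrywise to the old variables. By induction, each translated term has as its value the $\iota$-image of the original value. Since $\iota$ is injective, $q'$ fails. ∎

We may therefore use auxiliary unstarred function symbols freely in proving the lower bounds of Theorem 1.

## 4. Relational programs

We work with binary relations on $\mathbb N$. Write $R\,;R'$ for composition, with $R$ applied first, and bracket products to the right. Put

$$\mathrm{Id}=\{(n,n)\},\quad \mathrm{Up}=\{(n,n+1)\},\quad \mathrm{Dn}=\{(n+1,n)\},\quad Z=\{(0,0)\},$$

where $n$ ranges over $\mathbb N$.

An *expression* is built from these constants and relation variables by composition and intersection. A *program* is a finite set of rules $\rho\subseteq R$, where $\rho$ is an expression and $R$ is a variable. By monotonicity, each program has a least solution. Write $[\rho]$ for the value of $\rho$ in it. The program *defines* the relations $[R]$. It is *unanchored* if $Z$ does not occur.

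A relation already defined can be used as a constant, by including its program with fresh variables. To define its converse, reverse all compositions and exchange $\mathrm{Up}$ with $\mathrm{Dn}$.

### 4.1 Programs as premises

Given a program $\mathsf P$, take a sequence variable $x$ and a sequence variable $y^\rho$ for each subexpression $\rho$, including each relation variable. Take a function symbol $F_\rho$ for each left factor $\rho$ of a composition. The finite set $E(\mathsf P)$ contains the following premises.

| Item occurring in $\mathsf P$ | Premises |
|---|---|
| $\mathrm{Id}$ | $x\le y^{\mathrm{Id}}$ |
| $\mathrm{Up}$ | $x\le\bigcirc y^{\mathrm{Up}}$ |
| $\mathrm{Dn}$ | $\bigcirc x\le y^{\mathrm{Dn}}$ |
| $Z$ | $x\le_0y^Z$ |
| $\rho\cap\eta$ | $y^\rho\wedge y^\eta\le y^{\rho\cap\eta}$ |
| $\rho\,;\eta$ | $y^\rho\le F_\rho x$ and $F_\rho y^\eta\le y^{\rho;\eta}$ |
| rule $\rho\subseteq R$ | $y^\rho\le y^R$ |

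Let $\Omega$ be the set of nondecreasing sequences $p=(p_0,p_1,\dots)$ of natural numbers. Write $\bar k$ for the constant sequence with value $k$. The *standard model* of $\mathsf P$ has lattice $\mathcal P(\Omega)$ and

$$x_n=\{p:p_0=n\},\qquad y^\rho_m=\{p:(p_0,m)\in[\rho]\},$$

$$F_\rho(A)=\{p:\exists k\ ((p_0,k)\in[\rho]\text{ and }\bar k\in A)\},\qquad H(A)=\varnothing.$$

**Lemma 6.** In every model of $E(\mathsf P)$, $(n,m)\in[\rho]$ implies $x_n\le y^\rho_m$. The standard model satisfies $E(\mathsf P)$, and in it the converse implication also holds.

*Proof.* Given a model, put $\rho^\sharp=\{(n,m):x_n\le y^\rho_m\}$. The premises give $\rho\subseteq\rho^\sharp$ for each constant $\rho$, and $\rho^\sharp\cap\eta^\sharp\subseteq(\rho\cap\eta)^\sharp$. If $(n,k)\in\rho^\sharp$ and $(k,m)\in\eta^\sharp$, then

$$x_n\le y^\rho_k\le F_\rho(x_k)\le F_\rho(y^\eta_m)\le y^{\rho;\eta}_m.$$

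Thus $\rho^\sharp;\eta^\sharp\subseteq(\rho;\eta)^\sharp$.

By induction, the value of each $\rho$ under the assignment $R\mapsto R^\sharp$ is contained in $\rho^\sharp$. By the last row of the table, this assignment is a solution. It therefore contains the least solution, which proves the first claim.

In the standard model we have $F_\rho x=y^\rho$, $F_\rho y^\eta=y^{\rho;\eta}$ and $y^\rho\wedge y^\eta=y^{\rho\cap\eta}$. Also, $x_n\subseteq y^\rho_m$ exactly when $(n,m)\in[\rho]$. This gives the premises for the constants. The premises for the rules hold because $[\rho]\subseteq[R]$. ∎

### 4.2 Computing with an anchor

**Lemma 7.** From a register machine computing a partial function $\varphi$, one can compute a program defining the graph of $\varphi$. In this program, every left factor of a composition denotes a partial function.

*Proof.* For $a,c\ge1$ and $b,d\ge0$, the *affine relation* $\{(an+b,cn+d):n\in\mathbb N\}$ is defined by

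$$\mathrm{Dn}^b;Z;\mathrm{Up}^d\subseteq A,\qquad \mathrm{Dn}^a;A;\mathrm{Up}^c\subseteq A.$$

Let $\mathrm{Dbl}=\{(n,2n)\}$ and $\mathrm{Half}=\{(2n,n)\}$, both affine. The relations $\mathrm{Exp}=\{(n,2^n)\}$ and $\mathrm{Log}=\{(2^n,n)\}$ are defined by

$$Z;\mathrm{Up}\subseteq\mathrm{Exp},\qquad \mathrm{Dn};\mathrm{Exp};\mathrm{Dbl}\subseteq\mathrm{Exp},$$

$$\mathrm{Dn};Z\subseteq\mathrm{Log},\qquad \mathrm{Half};\mathrm{Log};\mathrm{Up}\subseteq\mathrm{Log}.$$

Assign distinct primes to the registers, with $2$ assigned to register $0$. Code register contents by the corresponding product of prime powers. For a register with prime $p$:

* incrementing is the affine relation $\{(n,pn)\}$;
* decrementing is $\{(pn,n)\}$;
* a successful zero test is the union of the relations $\{(pn+j,pn+j)\}$ for $0<j<p$.

Take a variable $R_\ell$ for each label $\ell$. Add $A;R_{\ell'}\subseteq R_\ell$ for each affine relation $A$ belonging to a transition from $\ell$ to $\ell'$. Also add

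$$\mathrm{Log}\subseteq R_{\mathrm{halt}},\qquad \mathrm{Exp};R_{\mathrm{start}}\subseteq\Phi.$$

In the least solution, $R_\ell$ relates a code to $n$ exactly when the run from $\ell$ with those contents halts with contents $(n,0,\dots,0)$. Hence $[\Phi]$ is the graph of $\varphi$. All the left factors displayed denote partial functions. ∎

### 4.3 Computing without an anchor

For $X\subseteq\mathbb N$, put $\Delta X=\{(n,n+d):n\in\mathbb N,\ d\in X\}$. Call $X$ *good* if an unanchored program defines $\Delta X$.

The map $\Delta$ preserves all unions and binary intersections. With elementwise addition and subtraction, and for $X,Y,V\subseteq\mathbb N$, we have

$$\Delta\{d\}=\mathrm{Up}^d,\qquad \Delta(X+Y)=\Delta X;\Delta Y,$$

$$\Delta((X-Y)\cap V)=(\Delta X;(\Delta Y)^{-1})\cap\Delta V. \tag{2}$$

Consider a finite system of inclusions into set variables that uses these operations and good constants, and subtracts only constants. It translates effectively into an unanchored program. The iterations of the system and of the program from the empty assignment correspond under $\Delta$. Thus every component of the system's least solution is good.

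We use the following published result.

**Theorem (Jeż [4]).** If the base-$k$ notations of the members of $X\subseteq\mathbb N$ form a regular language, where $k\ge2$, then $\{a^n:n\in X\}$ is generated by a conjunctive grammar.

The conclusion says that $X$ is a component of the least solution of a finite system of inclusions built from variables, singletons, $+$ and $\cap$. Hence every set with regular decimal notation is good.

For a machine with $r$ registers, put

$$\operatorname{code}(n_0,\dots,n_{r-1})=\sum_{i<r}10^{rn_i+i}.$$

**Lemma 8.** The set $K$ of codes of initial contents from which the machine halts is good.

*Proof.* Let $C$ be the set of all codes, and let $C_i$ be the set of codes with $n_i=0$. Put

$$D_i=\{10^{r(n+1)+i}-10^{rn+i}:n\in\mathbb N\}.$$

A code has decimal digits $0$ and $1$, with exactly one $1$ in each residue class of positions modulo $r$. A member of $D_i$ consists of $r$ nines followed by $rn+i$ zeros. So $C$, $C_i$ and $D_i$ have regular decimal notation and are good.

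Let $u$ and $u'$ code $(n_j)$ and $(n'_j)$. Then $u'-u\in D_i$ means that, for some $n$,

$$u'+10^{rn+i}=u+10^{r(n+1)+i}.$$

Neither sum has a carry. Comparing digits, the equation says that $n'_j=n_j$ for $j\ne i$, and that the multisets $\{n'_i,n\}$ and $\{n_i,n+1\}$ agree. The latter condition says $n_i=n$ and $n'_i=n+1$. Thus $u'-u\in D_i$ exactly when $u'$ results from $u$ by incrementing register $i$.

Take a set variable $X_\ell$ for each label, and impose $C\subseteq X_{\mathrm{halt}}$. For a transition from $\ell$ to $\ell'$ that increments register $i$, decrements it, or finds it zero, impose respectively

$$(X_{\ell'}-D_i)\cap C\subseteq X_\ell,\qquad (X_{\ell'}+D_i)\cap C\subseteq X_\ell,\qquad X_{\ell'}\cap C_i\subseteq X_\ell.$$

Each left side is the set of predecessors of $X_{\ell'}$ under that transition. So the least solution has $X_{\mathrm{start}}=K$. ∎

## 5. Lower bounds

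In each of the four reductions, Lemma 5 removes the auxiliary function symbols and leaves a quasi-equation over the required signature.

For the first two reductions, fix a machine that halts from $(e,n,0,\dots,0)$ exactly when $n\in W_e$. Let $r$ and $K$ be as in Lemma 8.

### 5.1 No limit, no anchor

Let $\mathsf P$ be an unanchored program with $[R]=\Delta K$. By Lemma 6,

$$E(\mathsf P)\ \Rightarrow\ x\le\bigcirc^d y^R \tag{3}$$

is valid exactly when $d\in K$. This proves $\Sigma^0_1$-hardness, with a fixed set of premises.

### 5.2 A limit, no anchor

Put $B=\{10^{rn+1}:n\in\mathbb N\}$ and $j_e=10^{re}+\sum_{2\le i<r}10^i$. Then $\operatorname{code}(e,n,0,\dots,0)=j_e+10^{rn+1}$. Hence the set

$$X_e=((K-\{j_e\})\cap B)\cup(\mathbb N\setminus B)$$

has complement $\{10^{rn+1}:n\notin W_e\}$. It is cofinite exactly when $W_e$ is.

The sets $B$ and $\mathbb N\setminus B$ are good by Jeż's theorem. Using (2) and taking converses, we compute from $e$ an unanchored program $\mathsf P_e$ with

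$$[R]=\{(m+d,m):m\in\mathbb N,\ d\in X_e\}.$$

Consider the quasi-equation

$$E(\mathsf P_e),\quad \bigcirc w=w,\quad \bigcirc z=z,\quad w\le G\Diamond x,\quad Gy^R\le z\quad\Rightarrow\quad w\le z.$$

Suppose $X_e$ contains all $k\ge n$. In any model of the premises, Lemma 6 gives $(\Diamond x)_n\le y^R_0$. Therefore $w\le G((\Diamond x)_n)\le G(y^R_0)\le z$.

Suppose instead that $X_e$ is not cofinite. Take the standard model, with $w=\Omega$ and $z=\varnothing$. Define $G(A)=\Omega$ if $A\supseteq(\Diamond x)_n$ for some $n$, and $G(A)=\varnothing$ otherwise. This map is monotone. No set $y^R_m=\{p:p_0-m\in X_e\}$ contains a set $(\Diamond x)_n=\{p:p_0\ge n\}$. So the premises hold and the conclusion fails.

This proves $\Sigma^0_3$-hardness.

### 5.3 An anchor, no limit

The rules $\mathrm{Id}\subseteq U$, $\mathrm{Up};U\subseteq U$ and $\mathrm{Dn};U\subseteq U$ define $\mathbb N^2$. Apply Lemma 7 to a partial function with domain $W_e$, and add the rule $\Phi;U\subseteq R$. The resulting program $\mathsf P_e$ has $[R]=W_e\times\mathbb N$.

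By Lemma 6, $E(\mathsf P_e)\Rightarrow x\le y^R$ is valid exactly when $W_e=\mathbb N$. This proves $\Pi^0_2$-hardness.

### 5.4 A limit and an anchor

Code the pairs $(e,\sigma)\in\mathbb N\times\mathbb N^{<\omega}$ by positive integers using prime powers, so that extending $\sigma$ increases the code. If $k$ codes $(e,\sigma j)$ with $j\in\mathbb N$ and $\sigma j\in T_e$, let $\pi(k)$ be the code of $(e,\sigma)$. Otherwise let $\pi(k)=0$. Then $\pi$ is total and computable, and $\pi(k)\le k$.

Call a sequence $p$ a *path* if $\pi(p_{i+1})=p_i$ for all $i$. Every path belongs to $\Omega$. A path starts at the code of $(e,\varnothing)$ exactly when $T_e$ has an infinite branch. Thus

$$\mathrm{WF}=\{m:\text{no path starts at }m\}$$

is $\Pi^1_1$-hard.

Take the program of Lemma 7 in which $\Phi$ defines the graph of $\pi$, and add

$$\mathrm{Up}\subseteq\mathrm{Lt},\qquad \mathrm{Up};\mathrm{Lt}\subseteq\mathrm{Lt},\qquad \Phi;\mathrm{Lt}\subseteq N,$$

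$$\mathrm{Dn}\subseteq\mathrm{Gt},\qquad \mathrm{Dn};\mathrm{Gt}\subseteq\mathrm{Gt},\qquad \Phi;\mathrm{Gt}\subseteq N.$$

The resulting program $\mathsf P$ has $[N]=\{(k,n):\pi(k)\ne n\}$. All its left factors still denote partial functions.

Let $q_m$ have conclusion $w\le z$. Its premises are $E(\mathsf P)$, flatness of $w$ and $z$, and

$$x\le\Diamond Gx,\qquad x\wedge G(z\vee y^N)\le z,\qquad w\le_0\bigcirc^m x. \tag{4}$$

**If $m\in\mathrm{WF}$, then $q_m$ is valid.** Take a model of the premises. Fix $n$, and suppose that $x_k\le z$ for every $k$ with $\pi(k)=n$. For all other $k$, Lemma 6 gives $x_k\le y^N_n$. Hence

$$x_n\le\bigvee_{k\ge n}G(x_k)\le G(z\vee y^N_n).$$

The second premise in (4) now gives $x_n\le z$.

Consequently, whenever $x_n\not\le z$, there is a $k$ with $\pi(k)=n$ and $x_k\not\le z$. If $x_m\not\le z$, repeating this step produces a path starting at $m$. So $w\le x_m\le z$.

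**If $m\notin\mathrm{WF}$, then $q_m$ fails.** Extend the standard model by

$$G(A)=\{p:(p_1,p_2,\dots)\in A\},\qquad z=\{p:p\text{ is not a path}\},\qquad w=x_m.$$

The first premise in (4) holds because $p_1\ge p_0$. For the second, let $p\in x_n\cap G(z\cup y^N_n)$. Then either the tail of $p$ is not a path, or $\pi(p_1)\ne n=p_0$. In both cases $p\in z$. The third premise holds by the choice of $w$. A path starting at $m$ lies in $w\setminus z$, so the conclusion fails.

This proves $\Pi^1_1$-hardness.

**Proof of Theorem 2.** Use the anchor $H^*$ in $q_m$, and keep the auxiliary function symbols. The algebra $\mathfrak A$ underlying the last countermodel does not depend on $m$. Interpret unused function symbols as the constant map $\varnothing$.

Each map of $\mathfrak A$ is the inverse image under a partial self-map of $\Omega$. For $F_\rho$, this holds because $[\rho]$ is a partial function. So each map preserves all unions and all nonempty intersections.

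If $m\in\mathrm{WF}$, then $q_m$ holds in all sequence algebras. Otherwise it fails in $\mathfrak A$. Thus $m\mapsto q_m$ is a reduction for every class containing $\mathfrak A$. ∎

## 6. Upper bounds

Fix a quasi-equation $q$ with premises $E$. Let $T$ consist of all subterms of $q$, together with all terms $F^jt$, $j\ge0$, for which $F^*t$ is a subterm of $q$. This set is closed under subterms and is decidable uniformly in $q$. Write $t[n]$ for the pair $(t,n)\in T\times\mathbb N$.

Let $\sqsubseteq$ be the least preorder on $T\times\mathbb N$ satisfying the following conditions, whenever the terms involved belong to $T$. Here $\equiv$ denotes the associated equivalence.

1. $s[n]\equiv t[n]$ for each premise $s=t$.
2. $(\bigcirc t)[n]\equiv t[n+1]$, $(\ominus t)[n]\equiv t[0]$, and $(F^*t)[n]\equiv(F^nt)[n]$.
3. $\bot[n]$ is least and $\top[n]$ is greatest. The elements $(s\vee t)[n]$ and $(s\wedge t)[n]$ are a supremum and an infimum of $\{s[n],t[n]\}$.
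4. $(\Diamond t)[n]$ and $(\Box t)[n]$ are a supremum and an infimum of $\{t[k]:k\ge n\}$.
5. $s[n]\sqsubseteq t[m]$ implies $(Fs)[n]\sqsubseteq(Ft)[m]$.

These are all closure conditions, so the least such preorder exists. Only two of the closure rules have infinitely many premises. They are the *$\omega$-rules*

$$\frac{t[k]\sqsubseteq u[m]\ \text{ for all }k\ge n}{(\Diamond t)[n]\sqsubseteq u[m]},\qquad \frac{u[m]\sqsubseteq t[k]\ \text{ for all }k\ge n}{u[m]\sqsubseteq(\Box t)[n]}.$$

**Lemma 9.** For $s,t\in T$, we have $s[n]\sqsubseteq t[m]$ if and only if $s_n\le t_m$ in every model of $E$.

*Proof.* The preorder induced by any model of $E$ satisfies conditions 1–5. This proves the forward implication.

Conversely, let $j:T\times\mathbb N\to L$ be the map into the completion of the quotient poset. Interpret each variable $a\in T$ by $a_n=j(a[n])$, and put

$$F(v)=\bigvee\{j((Ft)[n]):Ft\in T,\ n\in\mathbb N,\ j(t[n])\le v\}.$$

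This map is monotone. By condition 5, $F(j(t[n]))=j((Ft)[n])$ whenever $Ft\in T$.

Induction on terms now gives $t_n=j(t[n])$ for all $t\in T$. For $F^*t$, apply the preceding equality $n$ times and use condition 2. For joins and meets, use the fact that the completion preserves those that exist. By condition 1 this is a model of $E$. In it, $s_n\le t_m$ implies $s[n]\sqsubseteq t[m]$. ∎

Thus $E\Rightarrow s=t$ is valid exactly when $s[n]\equiv t[n]$ for all $n$.

**The general case.** Validity says that every preorder satisfying conditions 1–5 relates these pairs. The conditions are arithmetical, so validity is $\Pi^1_1$.

**No limit.** The relation $\sqsubseteq$ is c.e. uniformly in $q$, so validity is $\Pi^0_2$.

**No anchor.** In this case $T$ is finite. Shifting the values of all variables shifts the value of every term, and so takes models of $E$ to models of $E$. By Lemma 9, the preorder satisfies the *shift rule*

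$$s[n]\sqsubseteq t[m]\ \Rightarrow\ s[n+1]\sqsubseteq t[m+1].$$

Validity is therefore equivalent to $s[0]\equiv t[0]$. If there is also no limit, this is $\Sigma^0_1$.

It remains to prove the $\Sigma^0_3$ bound when there are limits but no anchor. We show that finitely many uses of the $\omega$-rules suffice.

By Lemma 9, $\sqsubseteq$ satisfies the *unfolding conditions*: $(\Diamond t)[n]$ is a supremum of $t[n]$ and $(\Diamond t)[n+1]$, and dually for $\Box$.

For a finite list $D$ of pairs, let $\operatorname{cl}(D)$ be its closure under the preorder rules, the finitary rules in 1–5, the shift rule and the unfolding conditions. This set is c.e. uniformly in $q$ and $D$.

Call $D=(\delta_1,\dots,\delta_h)$ a *certificate* if each $\delta_i$ is the conclusion of an $\omega$-rule whose premises all lie in $\operatorname{cl}(\delta_1,\dots,\delta_{i-1})$. Being a certificate is a $\Pi^0_2$ property. The closure of every certificate is contained in $\sqsubseteq$.

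**Lemma 10.** If $q$ has no anchor, then $\sqsubseteq$ equals $\operatorname{cl}(D)$ for some certificate $D$.

*Proof.* For $\Diamond t,u\in T$, let $\mu_D(\Diamond t,u)$ be the least $m$ such that

$$((\Diamond t)[n],u[m])\in\operatorname{cl}(D)\quad\text{for some }n,$$

or $\infty$ if there is no such $m$. Define $\mu_D(\Box t,u)$ dually. Since $T$ is finite, $\mu_D$ is a finite vector over $\mathbb N\cup\{\infty\}$. The empty list is a certificate, so we can choose a certificate $D$ whose vector is minimal in the product order.

It suffices to show that $\operatorname{cl}(D)$ is closed under the $\omega$-rules. Suppose it contains $(t[k],u[m])$ for all $k\ge n$, where $\Diamond t\in T$. Appending $((\Diamond t)[n],u[m])$ gives a certificate $D'$ with $\mu_{D'}\le\mu_D$ and $\mu_{D'}(\Diamond t,u)\le m$. By minimality, $\mu_D(\Diamond t,u)\le m$.

The shift rule now gives $((\Diamond t)[n'],u[m])\in\operatorname{cl}(D)$ for some $n'$. Unfolding makes $(\Diamond t)[k]$ decrease with $k$, so we may assume $n'\ge n$. Apply unfolding successively for $k=n'-1,\dots,n$, using the pairs $(t[k],u[m])$. This gives $((\Diamond t)[n],u[m])\in\operatorname{cl}(D)$.

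The argument for $\Box$ is dual. ∎

Hence $q$ is valid exactly when there is a certificate whose closure contains $(s[0],t[0])$ and $(t[0],s[0])$. This is a $\Sigma^0_3$ condition. The proof of Theorem 1 is complete. ∎

## 7. Proof of Corollary 3

**(1)** The class $\Sigma^1_1$ is closed under conjunction, disjunction and number quantifiers. So the quasi-equations with a finite derivation from a $\Sigma^1_1$ set of axioms form a $\Sigma^1_1$ set. A $\Pi^1_1$-complete set is not $\Sigma^1_1$.

**(2)** If $\mathcal S$ has a limit or an anchor, then $Q(\mathcal S)$ is not c.e. by Theorem 1.

Otherwise, take the lattice axioms and the laws for whichever bounds belong to $\mathcal S$. Add that $\bigcirc$ preserves these operations, and that each $F\in\mathcal S$ is monotone and commutes with $\bigcirc$. These finitely many axioms are valid.

Let $A$ be any algebra satisfying them. Let $j:A\to L$ be its completion, and extend each $F$ to $L$. The map

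$$a\mapsto(j(\bigcirc^na))_{n\in\mathbb N}$$

is an $\mathcal S$-homomorphism into a sequence algebra. It is injective because entry $0$ determines $a$. Hence $A$ satisfies $Q(\mathcal S)$. By completeness of quasi-equational logic, the axioms derive $Q(\mathcal S)$.

**(3)** Give a node of a well-founded tree the height $\sup(h+1)$, where $h$ ranges over the heights of its children.

For a set $Y$ of quasi-equations, let $\Gamma(Y)$ contain $E\Rightarrow s=t$ in either of two cases:

* $s=t$ belongs to $E$;
* $s=t$ is the conclusion of an instance of an axiom of $\mathsf{AIC}_\omega$ or of equational logic, and $(E\Rightarrow s'=t')\in Y$ for every premise $s'=t'$ of that instance.

Each axiom has finitely many variables and a computable list of premises. So $\Gamma$ is a monotone arithmetical operator. Its stage $\Gamma^\alpha=\Gamma(\bigcup_{\beta<\alpha}\Gamma^\beta)$ consists of the quasi-equations with a derivation of height at most $\alpha$. By the completeness theorem of [1], its least fixed point is the set of valid quasi-equations.

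Spector's theorem [11] says that the least fixed point of a monotone arithmetical operator is the union of its stages below $\omega_1^{CK}$. This gives the upper bound.

For computable $\alpha$, the sequence of stages up to $\alpha$ is the unique solution of an arithmetical recursion along a computable well-order. Thus $\Gamma^\alpha$ is $\Delta^1_1$. By Theorem 1, it omits some valid quasi-equation.

**(4)** By the proof of (2), $Q(\{\wedge,\vee,\bigcirc\})$ is the quasi-equational theory of lattices with an endomorphism. Apply Lemma 5 to (3). The resulting premises do not depend on $d$. They present an algebra in which $x\le\bigcirc^dy^R$ holds exactly when $d\in K$. ∎

## 8. Identities are decidable

We first describe the free model, and then express comparison in it in Presburger arithmetic.

### 8.1 The free model

Form well-founded infinitary terms from generators $a_n$, one for each variable $a$ and each $n\in\mathbb N$. The constructors are the unary symbols $F$ and the formal joins and meets $\bigvee_{i\in I}$ and $\bigwedge_{i\in I}$, for $I\subseteq\mathbb N$. Let $\preceq$ be the least relation closed under these rules.

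* **Generators:** $a_n\preceq a_n$.
* **Maps:** if $u\preceq v$, then $Fu\preceq Fv$.
* **Left rules:** if all $u_i\preceq v$, then $\bigvee u_i\preceq v$. If some $u_i\preceq v$, then $\bigwedge u_i\preceq v$.
* **Right rules:** if $u\preceq v_i$ for all $i$, then $u\preceq\bigwedge v_i$. If $u\preceq v_i$ for some $i$, then $u\preceq\bigvee v_i$.

**Lemma 11.** We have $u\preceq v$ if and only if $u\le v$ under every interpretation in a countably complete lattice with monotone maps.

*Proof.* The rules are sound, and reflexivity follows by induction on terms.

For transitivity, suppose $u\preceq v\preceq w$. Use induction on $v$, and within it induction on the two derivations. If the first derivation ends with a left rule, or the second ends with a right rule, apply the inner induction hypothesis to the premises and then reapply that rule.

Otherwise both last rules are determined by the form of $v$.

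* If $v$ is a generator, then $u=v=w$.
* If $v=Fv'$, then $u=Fu'$ and $w=Fw'$ with $u'\preceq v'\preceq w'$. Apply the outer hypothesis and the rule for maps.
* If $v$ is a join or meet of terms $v_i$, then $u\preceq v_i\preceq w$ for some $i$. Apply the outer hypothesis.

So $\preceq$ is a preorder. By the rules, its quotient is a countably complete lattice, in which formal joins and meets are actual joins and meets and each $F$ is monotone. Interpreting each generator by its own class proves the converse implication. ∎

### 8.2 Proof of Theorem 4

An *index* is an expression built from natural-number variables and constants by addition and truncated subtraction. Its graph is definable in Presburger arithmetic. *Schemes* are given by

$$\sigma::=a_e\mid\bot\mid\top\mid\sigma\vee\sigma\mid\sigma\wedge\sigma\mid\bigvee_{k\ge e}\sigma\mid\bigwedge_{k\ge e}\sigma\mid F^e\sigma,$$

where $e$ is an index. Once its free number variables have values, a scheme denotes an infinitary term. Here $\bot$ and $\top$ denote the empty join and meet, and $F^e$ denotes $e$-fold application. The *size* of a scheme counts its constructors and ignores its indices. Bound variables are always chosen fresh.

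Translate a term $t$ and an index $e$ into a scheme $\langle t\rangle_e$. The translation commutes with $\bot,\top,\wedge,\vee$ and satisfies

$$\langle a\rangle_e=a_e,\qquad\langle\bigcirc t\rangle_e=\langle t\rangle_{e+1},\qquad\langle\ominus t\rangle_e=\langle t\rangle_0,$$

$$\langle Ft\rangle_e=F^1\langle t\rangle_e,\qquad\langle F^*t\rangle_e=F^e\langle t\rangle_e,$$

$$\langle\Diamond t\rangle_e=\bigvee_{k\ge e}\langle t\rangle_k,\qquad\langle\Box t\rangle_e=\bigwedge_{k\ge e}\langle t\rangle_k.$$

In every model, $\langle t\rangle_n$ evaluates to $t_n$. By Lemma 11, $s\le t$ is valid exactly when $\langle s\rangle_n\preceq\langle t\rangle_n$ for all $n$.

We construct a Presburger formula $\mathrm{Le}(\sigma,\tau)$ expressing $\sigma\preceq\tau$. It is the disjunction of all applicable entries below, and is false if none applies.

| Form | Disjunct |
|---|---|
| $\sigma=a_e$ and $\tau=a_d$ | $e=d$ |
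| $\sigma=\bot$ or $\tau=\top$ | true |
| $\sigma=\sigma_1\vee\sigma_2$ | $\mathrm{Le}(\sigma_1,\tau)$ and $\mathrm{Le}(\sigma_2,\tau)$ |
| $\sigma=\sigma_1\wedge\sigma_2$ | $\mathrm{Le}(\sigma_1,\tau)$ or $\mathrm{Le}(\sigma_2,\tau)$ |
| $\tau=\tau_1\wedge\tau_2$ | $\mathrm{Le}(\sigma,\tau_1)$ and $\mathrm{Le}(\sigma,\tau_2)$ |
| $\tau=\tau_1\vee\tau_2$ | $\mathrm{Le}(\sigma,\tau_1)$ or $\mathrm{Le}(\sigma,\tau_2)$ |
| $\sigma=\bigvee_{k\ge e}\sigma'$ | $\forall k\ge e\ \mathrm{Le}(\sigma',\tau)$ |
| $\sigma=\bigwedge_{k\ge e}\sigma'$ | $\exists k\ge e\ \mathrm{Le}(\sigma',\tau)$ |
| $\tau=\bigwedge_{k\ge d}\tau'$ | $\forall k\ge d\ \mathrm{Le}(\sigma,\tau')$ |
| $\tau=\bigvee_{k\ge d}\tau'$ | $\exists k\ge d\ \mathrm{Le}(\sigma,\tau')$ |
| $\sigma=F^e\sigma'$ | $e=0$ and $\mathrm{Le}(\sigma',\tau)$ |
| $\tau=G^d\tau'$ | $d=0$ and $\mathrm{Le}(\sigma,\tau')$ |
| $\sigma=F^e\sigma'$ and $\tau=F^d\tau'$ | $e\le d$ and $\mathrm{Le}(\sigma',F^{d-e}\tau')$ |
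| $\sigma=F^e\sigma'$ and $\tau=F^d\tau'$ | $d\le e$ and $\mathrm{Le}(F^{e-d}\sigma',\tau')$ |

Every recursive call decreases the total size, so the construction terminates. We prove correctness by induction on that size. Each disjunct implies $\sigma\preceq\tau$ by the rules.

Conversely, fix values for the free variables and suppose $\sigma\preceq\tau$. If either scheme begins with an exponent of value zero, the corresponding zero-exponent entry holds.

Otherwise each scheme has the same outermost constructor as the term it denotes. Consider the last rule of a derivation. A generator rule, left rule or right rule gives one of the first ten entries. The rule for maps forces $\sigma=F^e\sigma'$ and $\tau=F^d\tau'$ with the same $F$. It is the only rule with a conclusion of the form $Fu\preceq Fv$, so we can cancel $F$ a total of $\min(e,d)$ times. This gives one of the last two entries.

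Therefore $s=t$ is valid exactly when the computable Presburger sentence

$$\forall n\ \bigl(\mathrm{Le}(\langle s\rangle_n,\langle t\rangle_n)\ \text{and}\ \mathrm{Le}(\langle t\rangle_n,\langle s\rangle_n)\bigr)$$

is true. Presburger arithmetic is decidable, which proves Theorem 4. ∎
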